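\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{{\mathbb Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Geometrization of expanding vacuum spacetimes]
{Geometrization of expanding vacuum spacetimes under a scalar curvature bound}
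\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study four dimensional vacuum spacetimes that are foliated by expanding
compact hypersurfaces of constant mean curvature. Assuming only a
scale-invariant upper bound on the spatial scalar curvature, we show that the
rescaled hypersurfaces converge to a finite volume hyperbolic manifold, away
from a graph manifold of vanishing volume. No bound is assumed on the spacetime
curvature tensor.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the late-time geometry of an expanding vacuum
spacetime. Subsection \ref{s1.1} states the problem and what is known about it.
Subsection \ref{s1.2} explains the method and its sources. Subsection \ref{s1.3}
says informally what is proved and what is not. The precise statements are in
Subsection \ref{s1.4}.

\subsection{Scenario} \label{s1.1}

Suppose that a vacuum spacetime is foliated by copies of a closed $3$-manifold
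$X$ with constant mean curvature (CMC), and that the mean curvature $H<0$
increases to zero. Let $h(t)$ be the metric on the slice with Hubble time
$t=-3/H$. The basic example is the Milne spacetime $-dt^2+t^2h_{hyp}$ over a
hyperbolic $3$-manifold.

Fischer and Moncrief showed that $t^{-3}\vol(X,h(t))$ is nonincreasing, and is
constant only for Milne spacetimes \cite{FM}. This suggests that the metrics
$t^{-2}h(t)$ should decompose $X$ into a part that becomes hyperbolic and a graph
manifold that collapses. Anderson called such a decomposition a weak
geometrization, and posed its existence as the Weak Global Asymptotics Problem
\cite{A01}. He obtained it along subsequences of times when the spacetime
curvature and its first derivative decay at the scale-invariant rates
\cite[Theorem 0.3]{A01}. As a more difficult problem, he asked whether the decay
assumption on the curvature is really needed.

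The later results also assume curvature decay. Under a scale-invariant
$C^\alpha$ bound on the curvature, Reiris showed that the collapsing part carries
no volume in the limit \cite{R09}. Under scale-invariant bounds on the first two
Bel--Robinson energies, he showed that the decomposition persists in time
\cite{R10}. Lott analyzed both the collapsed and the noncollapsed limits under
the type-III condition $|\Rm|=O(t^{-2})$ \cite{L18}. He also proved, with no
curvature assumption, that the flow becomes scale-invariant in an integral sense
\cite[Theorem 1.1]{L18}; this does not identify the intrinsic geometry of the
slices. Near a Milne spacetime one has the stability theorem of Andersson and
Moncrief \cite{AM}, and there is recent work of Mondal and Yau on volume
stability for CMC data on hyperbolic manifolds \cite{MY}.

Curvature decay is not a harmless assumption. Ringstr\"om showed that it already
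fails for generic spacetimes of Bianchi type VIII \cite{Ri}. Roughly speaking, a
gravitational wave whose wavelength is much less than $t$ can have a moderate
energy density and a very large curvature.

\subsection{Techniques} \label{s1.2}

We use the scheme by which Lott studied initial singularities in \cite{L21}; see
also \cite{A01,L18}. The normalized volume density is monotonic along each
trajectory normal to the slices. If it has a finite nonzero limit along one
trajectory then the lapse function tends to its extremal value there, on average.
In a rescaling limit, the strong maximum principle spreads this information from
the trajectory to all of space and determines the geometry.

To extract a limit, \cite{L21} assumes a curvature bound. We have none. Instead
we change the sign of the lapse term, to get a Riemannian metric on spacetime.
This auxiliary metric is a familiar device \cite{CL,KR}. The point here is that
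its Ricci tensor is the divergence of a tensor that is linear in the second
fundamental form, up to lower order terms. That is enough for a version of
Anderson's harmonic radius argument \cite{A90}. We then show that a small scale
limit of the slices is a static vacuum solution, and hence is flat. The flatness
of complete static solutions is due to Anderson \cite{A99}; we use a Bochner
argument of the kind in \cite{Ca}. The outcome is a uniform $C^\alpha$ bound in
immersed charts, which allows for collapse. For the different problem of
continuing a solution over a finite time, Klainerman and Rodnianski replaced
curvature bounds by bounds on the second fundamental form and the gradient of the
lapse \cite{KR}. Their estimates depend on the initial data, whereas we need
estimates that do not.

The pointwise nature of Lott's argument is what lets us handle the collapsed
part. It shows that most of $X$, in the sense of volume, is locally almost
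hyperbolic, whether or not it is collapsed. We then use a double counting
argument, in the spirit of the mass transport principle \cite{BLPS}, to show that
a collapsed and locally almost hyperbolic region cannot carry volume.

\subsection{Objectives} \label{s1.3}

Our aim is to prove weak geometrization with no hypothesis on the spacetime
curvature. We assume that the scalar curvature $R$ of the slices is bounded above
by a multiple of $t^{-2}$. By the Hamiltonian constraint, this says that the
shear is bounded by a multiple of the Hubble rate. It follows from the type-III
condition \cite[Section 2]{A01}. It holds automatically if the slices expand in
every direction, or if $R\le 0$. Under this one hypothesis we obtain the
decomposition, the vanishing of the collapsed volume, and convergence along all
times. The Bel--Robinson hypothesis of \cite{R10} involves two more derivatives
than ours, but it is an integral bound, and we do not claim that it implies ours.

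We do not solve Anderson's problem in its unconditional form, in which only
future completeness and the existence of the foliation are assumed. We also do
not show that the tori in the decomposition are incompressible, a question that
\cite{A01,R09} leave open even with curvature decay.

\subsection{Main results} \label{s1.4}

Let $X$ be a closed connected orientable $3$-manifold. Let
$g=-L^2dt^2+h(t)$ be a smooth Ricci-flat Lorentzian metric on
$[t_0,\infty)\times X$, where $t_0>0$, whose time-$t$ slice has mean curvature
$-3/t$. We call this an expanding CMC Einstein flow. The density
$t^{-3}\dvol_{h(t)}$ is pointwise nonincreasing in $t$. Put
\begin{equation}
\dvol_\infty=\lim_{t\to\infty}t^{-3}\dvol_{h(t)},\qquad
\V=\int_X\dvol_\infty=\lim_{t\to\infty}t^{-3}\vol(X,h(t)).
\end{equation}
Fix $\alpha\in(0,1)$.

\begin{definition}
A sequence $s_i\to\infty$ is tame if there is some $\Lambda<\infty$ so that
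$t^2R\le\Lambda$ on $[s_i/2,2s_i]\times X$ for all $i$.
\end{definition}

The first result concerns a single trajectory. There is no noncollapsing
assumption.

\begin{theorem} \label{thmA}
Let $\{s_i\}$ be tame. Suppose that $\dvol_\infty(x)\neq0$. Then for any
$D<\infty$ and for large $i$, there are immersions $\Phi_i$ of the ball
$B(o,D)\subset\HH^3$ into $X$, with $\Phi_i(o)=x$, so that
$s_i^{-2}\Phi_i^*h(s_i)$ converges in $C^\alpha$ to the hyperbolic metric.
\end{theorem}

For the global statements, a hyperbolic manifold $(Y,h_Y)$ will mean a complete
orientable $3$-manifold of constant curvature $-1$ and finite volume. It may be
disconnected or empty. For small $\epsilon$, let $Y_\epsilon$ be the result of
cutting off each cusp along the horospherical torus of area $\epsilon$. A graph
manifold is a compact $3$-manifold that can be cut along tori into Seifert
fibered pieces.

\begin{definition} \label{defgeo}
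A sequence $\{\widehat h_i\}$ of metrics on $X$ is geometrized by $Y$ if there
are numbers $\epsilon_i\to0$ and, for large $i$, embeddings
$\phi_i:Y_{\epsilon_i}\to X$ so that
\begin{enumerate}
\item $\|\phi_i^*\widehat h_i-h_Y\|_{C^\alpha(Y_{\epsilon_i})}\to0$,
\item $\vol(X-\phi_i(Y_{\epsilon_i}),\widehat h_i)\to0$,
\item the closure of $X-\phi_i(Y_{\epsilon_i})$ is a graph manifold, and
\item there are metrics $\overline h_i$ on $X$, with uniformly bounded sectional
curvatures, such that $\frac12\widehat h_i\le\overline h_i\le2\widehat h_i$.
\end{enumerate}
We use the same language for a family of metrics parametrized by $t\to\infty$.
\end{definition}

Thus the graph manifold collapses with bounded curvature after a bounded change
of the metric. We do not assert that $\widehat h_i$ itself has bounded curvature.

\begin{theorem} \label{thmB}
Let $\{s_i\}$ be tame. After passing to a subsequence, $\{s_i^{-2}h(s_i)\}$ is
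geometrized by a hyperbolic manifold $Y$ with $\vol(Y)=\V$.
\end{theorem}

In particular, if there is even one tame sequence then the limit of the
Fischer--Moncrief volume lies in a fixed countable set. It is either zero or
greater than $0.94$, by \cite{GMM}. If the scalar curvature bound holds for all
times then no subsequence is needed.

\begin{theorem} \label{thmC}
Suppose that $\limsup_{t\to\infty}\max_{x\in X}t^2R(t,x)<\infty$. Then as
$t\to\infty$, the family $\{t^{-2}h(t)\}$ is geometrized by a hyperbolic manifold
$Y$ with $\vol(Y)=\V$. The manifold $Y$ is unique up to isometry.
\end{theorem}

Section \ref{s2} develops the compactness theory. Section \ref{s3} contains the
proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Examples are given in
Section \ref{s4}.

\section{CMC Einstein flows} \label{s2}

The main result of this section is Proposition \ref{apriori}. It takes the place
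of a curvature bound when forming rescaling limits. We write $B_r$ for the
Euclidean ball of radius $r$ around the origin.

\subsection{CMC spacetimes}

An Einstein flow on a $3$-manifold is a smooth family $(L(t),h(t),K(t))$, with
$L>0$ and $\partial_th=-2LK$, so that $-L^2dt^2+h(t)$ is Ricci-flat. Let $H$ be
the trace of $K$ and let $K^0$ be its traceless part. The symbols $\nabla$ and
$\triangle$ refer to the spatial metric. When $H=-3/t$, the Hamiltonian
constraint and the lapse equation are
\begin{equation} \label{lapse}
R=|K|^2-\frac9{t^2},\qquad \triangle L=|K|^2L-\frac3{t^2}.
\end{equation}
If $X$ is closed then the maximum principle gives
\begin{equation} \label{Lbound}
\frac{3}{9+t^2\max_XR}\le L\le1.
\end{equation}
The nonnegative function $w=1-L$ satisfies
\begin{equation} \label{weq}
-\triangle w+\frac3{t^2}w=L|K^0|^2
\end{equation}
and
\begin{equation} \label{mono}
\frac{\partial}{\partial t}\log\left(t^{-3}\dvol_{h(t)}\right)=-\frac{3w}t.
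\end{equation}

For any Einstein flow, consider the Riemannian metric $G=L^2dt^2+h(t)$, with
connection $\overline\nabla$. Put $T=L^{-1}\partial_t$ and $T^\flat=L\,dt$. Let
$a$ be the spatial differential of $\log L$. We regard $K$ and $a$ as spacetime
tensors that vanish on $T$. Then
\begin{equation} \label{DT}
\overline\nabla T^\flat=-K-T^\flat\otimes a.
\end{equation}
We write $(\dv A)_{ab}=\overline\nabla_cA^c_{ab}$.

\begin{lemma} \label{ricci}
We have $\Ric_G=\dv A+E$, where $A=2\,T\otimes K$ and
\[
E=-2\,\frac{\triangle L}{L}\,T^\flat\otimes T^\flat
-2\,T^\flat\otimes K(a)-2\,K(a)\otimes T^\flat.
\]
\end{lemma}
\begin{proof}
For $\varsigma=\pm1$, the Ricci tensor of $\varsigma L^2dt^2+h$ satisfies
\begin{align*}
\Ric(\partial_i,\partial_j)&=R_{ij}-L^{-1}L_{;ij}+
\varsigma\left(L^{-1}\partial_tK_{ij}+2K_{ik}K^k_j-HK_{ij}\right),\\
\Ric(T,T)&=L^{-1}\partial_tH-|K|^2-\varsigma L^{-1}\triangle L.
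\end{align*}
Its mixed components are $\nabla_iK^i_j-\nabla_jH$, up to sign. All of these
vanish when $\varsigma=-1$. Hence $\Ric_G(T,T)=-2L^{-1}\triangle L$, the mixed
components of $\Ric_G$ vanish, and its spatial components are those of
$2(\overline\nabla_TK-HK)=\dv A$. By (\ref{DT}), we have
$(\overline\nabla_TK)(T,\cdot)=K(a)$. This gives the formula for $E$.
\end{proof}

\subsection{Harmonic charts}

A harmonic chart of radius $r$ at a point $z$ of a Riemannian $4$-manifold will
mean a diffeomorphism $y$ from a neighborhood of $z$ to $B_r$, with harmonic
components and $y(z)=0$, in which
\[
\tfrac12\delta\le G\le2\delta,\qquad r^{1/2}\|\partial G\|_{L^8(B_r)}\le1.
\]
These conditions are scale-invariant, and they pass to smaller radii.

\begin{lemma} \label{strong}
Let $\{G_i\}$ be smooth metrics on $B_r\subset\R^4$ for which the identity map is
a harmonic chart. Suppose that $\Ric_{G_i}=\dv A_i+E_i$, with $A_i$ and $E_i$
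uniformly bounded. Then $\{G_i\}$ is bounded in $W^{1,q}_{loc}$ for every
$q<\infty$. If $A_i\to A$ and $E_i\to E$ in $L^2$ then a subsequence converges
strongly in each $W^{1,q}_{loc}$ to a weak solution of $\Ric_G=\dv A+E$ in
harmonic coordinates.
\end{lemma}
\begin{proof}
In harmonic coordinates the equation has the form
\begin{equation} \label{harm}
\partial_c\left(G^{cd}\partial_dG_{ab}\right)=-2\,\partial_cA^c_{ab}
+\partial G*\partial G+\partial G*A-2E_{ab},
\end{equation}
where the coefficients in the products are smooth functions of $G$. The $G_i$ are
bounded in $C^{1/2}$. The last three terms are bounded in $L^4$, and hence in
$W^{-1,q}$ for every $q<\infty$. The interior $W^{1,q}$ estimate gives the first
claim.

Pass to a subsequence so that $G_i\to G$ uniformly, and weakly in $W^{1,2}$.
Multiply (\ref{harm}) for $G_i$ by $\zeta^2(G_i-G)$, where $\zeta$ is a cutoff
function, and integrate. As $A_i$ converges strongly, we obtain
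$\int\zeta^2|\partial(G_i-G)|^2\to0$. Interpolation gives convergence in
$W^{1,q}_{loc}$. Then (\ref{harm}) and the harmonicity of the coordinates pass to
the limit.
\end{proof}

The next lemma is proved by the method of \cite{A90}.

\begin{lemma} \label{epsreg}
There are $\epsilon_0,r_0\in(0,\frac1{10})$ with the following property. Let $G$
be a smooth metric on $\overline{B_1}\subset\R^4$ with
$e^{-\epsilon_0}\delta\le G\le e^{\epsilon_0}\delta$ and $\Ric_G=\dv A+E$, where
$|A|,|E|\le1$. Then $G$ has a harmonic chart of radius $r_0$ at the origin.
\end{lemma}
\begin{proof}
Let $r(z)$ be the supremal radius of a harmonic chart at $z$ whose domain lies in
$B_1$. For each $G$, the infimum of $r(z)/(1-|z|)$ is positive. If the lemma
fails then this infimum tends to zero for a sequence of metrics $G_i$ that
converge uniformly to $\delta$. Choose $z_i$ where the ratio is at most twice its
infimum. Then $r(z)\ge r(z_i)/4$ whenever $|z-z_i|\le(1-|z_i|)/2$.

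Translate $z_i$ to the origin and rescale so that $r(z_i)=1$. The new metrics
$G_i$ are defined on balls that exhaust $\R^4$. They converge uniformly to
$\delta$, and $A_i,E_i\to0$ uniformly. Each point of $B_{10}$ has a harmonic chart
of radius $\frac15$.

Let $y_i:B_{10}\to\R^4$ be $G_i$-harmonic and equal to the identity on the
boundary. The $y_i$ are uniformly bounded, and the energy estimate gives
$y_i\to\Id$ in $W^{1,2}$. Hence $P_i^{ab}=\langle dy_i^a,dy_i^b\rangle_{G_i}$
converges to $\delta^{ab}$ in $L^1$. Take any sequence of points in
$\overline{B_8}$, along with harmonic charts of radius $\frac15$ at them. In these
charts, Lemma \ref{strong} shows that a subsequence of $\{G_i\}$ converges in
$W^{1,8}_{loc}$. By the Schauder estimate for
$G_i^{cd}\partial_c\partial_dy_i=0$, we can assume that $y_i$ converges in
$C^2_{loc}$. Thus $P_i$ converges in $W^{1,8}_{loc}$, and the limit must be
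$\delta$.

As the points were arbitrary, $P_i\to\delta$ uniformly on $B_8$ and
$\|dP_i\|_{L^8(B_8)}\to0$. In particular, for large $i$ the map $y_i$ is a local
diffeomorphism on $B_8$, and $y_i\to\Id$ uniformly there. Then $y_i-y_i(0)$ is a
proper local diffeomorphism from $\{z\in B_7:|y_i(z)-y_i(0)|<2\}$ to $B_2$. Its
restriction to the component of the origin is a diffeomorphism. The inverse
metric in these coordinates is $P_i$, so they form a harmonic chart of radius $2$
for large $i$. This contradicts $r(z_i)=1$.
\end{proof}

We return to Einstein flows. Because of collapse, our spatial charts will not be
required to be injective.

\begin{definition}
A flat chart of radius $r$ at $x\in(X,h)$ is a smooth immersion $\phi:B_r\to X$
with $\phi(0)=x$ and
$e^{-\epsilon_0/2}\delta\le\phi^*h\le e^{\epsilon_0/2}\delta$. An Einstein flow is
$\Lambda$-controlled at $(t_1,x)$ if $h(t_1)$ has a flat chart $\phi$ of radius
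$\Lambda^{-1}$ at $x$, and
\[
|K|,\ |\nabla L|,\ |\triangle L|,\ L,\ L^{-1}\le\Lambda
\quad\text{on }[t_1-\Lambda^{-1},t_1+\Lambda^{-1}]\times\phi(B_{\Lambda^{-1}}).
\]
\end{definition}

In the next two lemmas we take $t_1=0$ and pull back the flow by $\phi$.

\begin{lemma} \label{charts}
Given $\Lambda$, there are $r,\eta,r'>0$ so that the following holds for a flow
that is $\Lambda$-controlled at $(0,x)$. The bounds depend only on $\Lambda$ and
the exponents.
\begin{enumerate}
\item There is a harmonic chart $y$ for $G$ of radius $r$ at $(0,0)$. It maps
$[-\eta,\eta]\times B_\eta$ into $B_{r/2}$ with bounded bi-Lipschitz constant. In
this chart, $G$ and $T$ are bounded in $W^{1,q}$ for every $q<\infty$.
\item After a rotation of $y$, the hypersurface $y(\{0\}\times B_\eta)$ contains
the graph of a function on $B_{r'}\subset\R^3$ that is bounded in $C^{1,\beta}$ for
every $\beta<1$. For the resulting immersion $\psi:B_{r'}\to X$, the metric
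$\psi^*h(0)$ is uniformly positive definite and is bounded in $C^\beta$ for every
$\beta<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In terms of $\tau=\int_0^tL(t',x)\,dt'$, we have
$G=(L/L(t,x))^2d\tau^2+h(t)$. The bounds on $\nabla\log L$ and $LK$ imply that
$e^{-\epsilon_0}\delta\le G\le e^{\epsilon_0}\delta$ on a coordinate ball of definite
radius. Take this radius small, rescale it to one, and apply Lemmas \ref{ricci}
and \ref{epsreg}. After halving the radius of the chart, Lemma \ref{strong} bounds
$G$ in $W^{1,q}$. Then (\ref{DT}) bounds $T$ in $W^{1,q}$. Since $G$ is uniformly
equivalent to the Euclidean metric both in the original coordinates and in the
harmonic ones, part (1) follows.

Rotate $y$ so that $T^\flat$ is a multiple of $dy^0$ at the origin. As $T^\flat$ is
bounded in $C^\beta$, the slice is a graph $y^0=f(y^1,y^2,y^3)$ over a ball of
definite radius, with $\partial_jf=-T^\flat_j/T^\flat_0$. This gives part (2).
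\end{proof}

We call $\psi$ a slice chart at $x$. For a sequence of $\Lambda$-controlled flows,
after passing to a subsequence, we can assume that $G_i$ and $T_i$ converge
uniformly and that the graphs converge in $C^1$. Then the metrics $\psi_i^*h_i(0)$
converge in every $C^\beta$ to the induced metric on the limiting graph. We call
this metric a local limit.

\subsection{Local limits}

There is no bound on $\partial_tL$, so we will have to average the lapse in time.

\begin{lemma} \label{static}
Consider a sequence of flows that are $\Lambda$-controlled at $(0,x_i)$. Suppose
that $K_i\to0$ and $\triangle L_i\to0$ uniformly. Put
$N_i=\frac1{2\eta}\int_{-\eta}^\eta L_i\,dt$. After passing to a subsequence,
$(\psi_i^*h_i(0),\psi_i^*N_i)$ converges uniformly to a smooth pair $(h,N)$ with
\begin{equation} \label{staticeq}
\nabla^2N=N\Ric_h,\qquad\triangle N=0,\qquad\Lambda^{-1}\le N\le\Lambda.
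\end{equation}
The pair satisfies interior $C^k$ bounds that depend only on $\Lambda$ and $k$.
\end{lemma}
\begin{proof}
In Lemma \ref{ricci} we have $A_i,E_i\to0$. By Lemma \ref{strong} and elliptic
regularity, we can assume that $G_i$ converges in $W^{1,q}_{loc}$ to a smooth
Ricci-flat metric $G$, which satisfies interior $C^k$ bounds. We can also assume
that $T_i\to T$ uniformly and weakly in $W^{1,q}$. By (\ref{DT}), the covariant
derivative of $T$ in directions orthogonal to $T$ vanishes almost everywhere.

On $[-\eta,\eta]\times B_\eta$, we can assume that the maps $y_i$ converge
uniformly to a bi-Lipschitz map $y$, and that $L_i$ has a weak-$*$ limit $L$. We
have $\partial_ty_i=L_i\,(T_i\circ y_i)$, while the spatial derivatives of $y_i$ are
orthogonal to $T_i\circ y_i$. Both relations pass to the limit. Each
$\Sigma_t=y(\{t\}\times B_\eta)$ is locally a limit of graphs that are bounded in
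$C^{1,\beta}$, so it is a $C^1$ hypersurface with unit normal $T$. By the chain rule
and Fubini's theorem, $T$ is parallel along $\Sigma_t$ for almost every $t$. Such a
$\Sigma_t$ is smooth and totally geodesic. By continuity, this is true for every
$t$. The local limit $h$ is the induced metric on $\Sigma_0$, so it satisfies the
stated bounds.

Put $F_t=y(t,\cdot)\circ y(0,\cdot)^{-1}:\Sigma_0\to\Sigma_t$. Since
$\partial_th_i\to0$ uniformly, $F_t$ is a local isometry. Hence near any
$p\in\Sigma_0$,
\[
F_t=\exp^G_{F_t(p)}\circ\,(dF_t)_p\circ(\exp_p^{\Sigma_0})^{-1}.
\]
In particular, $(dF_t)_p$ is a smooth function of the values of $F_t$ at $p$ and at
three nearby points. These values are Lipschitz in $t$. Thus $t\mapsto F_t$ is
differentiable in $C^k_{loc}$ for almost every $t$, and its derivative is
$L(t,\cdot)\,T$.

As the hypersurfaces remain totally geodesic, the variation formula for the
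second fundamental form gives $\nabla^2L+L\Rm_G(\cdot,T,T,\cdot)=0$. Its trace is
$\triangle L=0$. The Gauss equation gives $\Ric_h=-\Rm_G(\cdot,T,T,\cdot)$. So for
almost every $t$, the function $L(t,\cdot)$ satisfies (\ref{staticeq}) on the fixed
Riemannian manifold $(\Sigma_0,h)$. The equations are linear, so the average $N$
satisfies them too. The $N_i$ are uniformly Lipschitz and converge weakly to $N$,
hence uniformly. The bounds on $N$ follow from $\triangle N=0$.
\end{proof}

The next lemma assembles local limits of constant curvature into an approximate
developing map. Let $(\M,h_\M)$ be $\R^3$ or $\HH^3$, with basepoint $o$.

\begin{lemma} \label{develop}
Consider a sequence of Einstein flows on pointed manifolds $(X_i,x_i)$. Suppose
that there is some $\Lambda$ so that whenever $d_{h_i(0)}(x_i,x_i')$ is bounded, the
flows are $\Lambda$-controlled at $(0,x_i')$ for large $i$, and every local limit at
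$\{x_i'\}$ is smooth and locally isometric to $\M$. Then for any $D<\infty$ and for
large $i$, there are immersions $\Phi_i:B(o,D)\to X_i$ with $\Phi_i(o)=x_i$ and
$\Phi_i^*h_i(0)\to h_\M$ in $C^\alpha$.
\end{lemma}
\begin{proof}
It is enough to show that any subsequence has a further subsequence for which the
maps exist. Call a sequence of smooth maps $f_i$, from an open subset of $\M$ to
$X_i$, admissible if $f_i^*h_i(0)\to h_\M$ in $C^\beta_{loc}$ for all $\beta<1$. By
composing slice charts with the exponential map of a local limit, we find some
$r_1=r_1(\Lambda)>0$ with the following property. Given $z\in\M$ and $\{x_i'\}$ as
above, after passing to a subsequence there is an admissible sequence
$\theta_i:B(z,r_1)\to X_i$ with $\theta_i(z)=x_i'$.

Identify $\M$ with $\R^3$ by normal coordinates at $o$. Tile a cube that contains
$B(o,D)$ by small congruent closed cubes $Q_k$, indexed by
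$k\in\Z^3\cap[-m,m]^3$, with $Q_0$ centered at $o$. Take them so small that a
segment in any one of them has $h_\M$-length less than $r_1/10$. Order them so
that $|k_1|+|k_2|+|k_3|$ is nondecreasing. If $Q_{k'}$ precedes and meets $Q_k$
then $|k_j'|<|k_j|$ for some $j$. Hence $Q_k$ meets the union of its predecessors
in exactly those of its faces that point toward the origin, one for each $j$ with
$k_j\ne0$. These faces have a common vertex.

We construct admissible sequences on neighborhoods of the successive unions,
starting with $z=o$ and $x_i'=x_i$. Suppose that $\{f_i\}$ is admissible near the
union $C$ of the predecessors of $Q$. Let $z$ be a common vertex of the faces in
$C\cap Q$. Let $W$ be a small neighborhood of $C\cap Q$ that is star-shaped about
$z$. Choose $\theta_i$ as above with $\theta_i(z)=f_i(z)$. By lifting the segments
from $z$, we can write $f_i=\theta_i\circ\widetilde f_i$ on $W$, with
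$\widetilde f_i(z)=z$.

The $\widetilde f_i$ are local isometries between metrics with uniform $C^\beta$
bounds. They are therefore bounded in $C^{1,\beta}_{loc}$, because they pull back
harmonic coordinates to harmonic functions \cite{Ta}. A subsequence converges to
the restriction of an isometry of $\M$ that fixes $z$. After composing $\theta_i$
with this isometry, we have $\widetilde f_i\to\Id$ in every $C^{1,\beta}_{loc}$.

Choose small neighborhoods $U\supset C$ and $U'\supset Q$, with $o\notin U'$, so
that $U\cap U'$ is relatively compact in $W$. Let $\{1-\chi,\chi\}$ be a partition
of unity subordinate to $\{U,U'\}$. Define the new map to be $f_i$ on $U-U'$, to be
$\theta_i$ on $U'-U$, and to be
$\theta_i\circ((1-\chi)\widetilde f_i+\chi\Id)$ on $U\cap U'$. The new sequence is
admissible. After finitely many steps we obtain $\Phi_i$.
\end{proof}

\subsection{Rescaling limits}

Let $\rho(t,x)\in(0,\infty]$ be the supremum of the numbers $r$ for which $h(t)$ has
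a flat chart of radius $r$ at $x$ and $r|\nabla L|(t,x)\le1$.

\begin{proposition} \label{apriori}
Given $\Lambda$, there is some $c>0$ with the following property. Consider an
Einstein flow on a $3$-manifold, defined for $t\in[-1,1]$. Suppose that the ball
$B=B_{h(0)}(x_0,1)$ is relatively compact, and that
$|K|,|\triangle L|,L,L^{-1}\le\Lambda$ on $[-1,1]\times B$. Then $\rho(0,x_0)\ge c$.
\end{proposition}
\begin{proof}
Put $b(t,x)=\min(1-|t|,1-d_{h(0)}(x,x_0))$. For each flow, the infimum of $\rho/b$
over $(-1,1)\times B$ is positive. If the proposition fails then it tends to zero
along a sequence of flows. Choose $(t_i,x_i)$ where $\rho/b$ is at most twice its
infimum. Then $\rho\ge\rho(t_i,x_i)/4$ wherever $b\ge b(t_i,x_i)/2$.

Translate $t_i$ to zero, and rescale space and time so that $\rho(t_i,x_i)$ becomes
one. The lapse is unchanged. There are numbers $D_i\to\infty$ so that on
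$[-1,1]\times B_{h_i(0)}(x_i,D_i)$ we have $\rho\ge\frac14$, while $K_i\to0$ and
$\triangle L_i\to0$ uniformly. Hence Lemma \ref{static} applies, with
$\max(\Lambda,5)$ in place of $\Lambda$, at any sequence $\{x_i'\}$ that stays at a
bounded distance from $\{x_i\}$. The function $N_i$ does not depend on the choice of
$x_i'$.

Let ${\mathcal S}$ be the set of all limits $(h,N)$ that arise from such sequences
and their subsequences. For an element of ${\mathcal S}$, put $f=\log N$ and
$e=|\nabla f|^2$. From (\ref{staticeq}), we have $\triangle f=-e$ and
$\Ric_h=\nabla^2f+df\otimes df$. The Bochner formula gives
\begin{equation} \label{boch1}
\triangle e+\langle\nabla f,\nabla e\rangle=2|\nabla^2f|^2+2e^2.
\end{equation}
Let $\mu<\infty$ be the supremum of $e(0)$ over ${\mathcal S}$. We claim that each
element of ${\mathcal S}$ has $e\le\mu$ on all of $B_{r'}$. Given $z\in B_{r'}$, form
a second limit at the points $\psi_i(z)$. The transition maps between the two
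sequences of slice charts are defined on a fixed neighborhood of $z$. A
subsequence converges to a local isometry that takes $z$ to $0$ and matches the
functions $N$. This proves the claim.

Now take elements of ${\mathcal S}$ with $e(0)\to\mu$. By the interior bounds, a
subsequence converges smoothly to a solution of (\ref{boch1}) with
$e\le\mu=e(0)$. Evaluating at the origin gives $\mu=0$. So in every limit $N$ is
constant and $\Ric_h=0$. As the dimension is three, $h$ is flat. By Lemma
\ref{develop}, for large $i$ there is a flat chart of radius $2$ for $h_i(0)$ at
$x_i$.

It remains to consider $L_i(0,\cdot)$. In slice charts it is bounded in
$C^{1,\beta}_{loc}$, by the Schauder estimate for equations in divergence form
\cite[Theorem 8.32]{GT}. Its subsequential $C^1_{loc}$-limits are harmonic functions
on flat balls, with values in $[\Lambda^{-1},\Lambda]$. If $f$ is the logarithm of
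such a function and $e=|\nabla f|^2$ then
\[
\triangle e+2\langle\nabla f,\nabla e\rangle=2|\nabla^2f|^2\ge\tfrac23e^2.
\]
The argument just given shows that $e=0$ for all of these limits. Thus
$|\nabla L_i|(0,x_i)\to0$. We conclude that $\rho(0,x_i)\ge2$ for large $i$, whereas
$\rho(0,x_i)=1$.
\end{proof}

We now return to the setting of Subsection \ref{s1.4}. Let $\{s_i\}$ be tame. For
$u\in[\frac12,2]$, put
\begin{equation} \label{rescale}
L_i(u)=L(s_iu),\qquad h_i(u)=s_i^{-2}h(s_iu),\qquad K_i(u)=s_i^{-1}K(s_iu).
\end{equation}
These are Einstein flows with mean curvature $-3/u$. Write $\widehat h_i=h_i(1)$.

\begin{proposition} \label{control}
There is some $\Lambda$ so that the flows (\ref{rescale}) are $\Lambda$-controlled at
$(1,x)$ for all $i$ and all $x\in X$. The metrics $\widehat h_i$ satisfy condition
(4) of Definition \ref{defgeo}.
\end{proposition}
\begin{proof}
By (\ref{lapse}) and (\ref{Lbound}), the quantities $|K_i|$, $|\triangle L_i|$, $L_i$
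and $L_i^{-1}$ are uniformly bounded on $[\frac12,2]\times X$. After a fixed
rescaling, Proposition \ref{apriori} bounds $\rho$ from below on
$[\frac34,\frac32]\times X$. This gives the first claim.

By Lemma \ref{charts}, each point of $(X,\widehat h_i)$ is the center of an immersed
ball of fixed radius, on which the metric is uniformly positive definite and
uniformly bounded in $C^\alpha$. On a smaller ball of fixed radius, we can take the
coordinates to be harmonic and orthonormal at the center. This is a uniform bound
on the weak harmonic $C^{0,\alpha}$-norm of Petersen, Wei and Ye. Their smoothing
theorem \cite[Theorem 1.1]{PWY} says that under such a bound, for any $\epsilon>0$,
there are metrics $\overline h_i$ with uniformly bounded sectional curvatures and
$e^{-\epsilon}\widehat h_i\le\overline h_i\le e^\epsilon\widehat h_i$.
\end{proof}

Let $v_i(x,r)$ be the volume of the $r$-ball around $x$ in $(X,\widehat h_i)$. The
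Bishop--Gromov inequality for $\overline h_i$ gives constants $C(D)$, independent of
$i$ and $x$, so that
\begin{equation} \label{doubling}
v_i(x,D)\le C(D)\,v_i(x,1).
\end{equation}
Also, $v_i(x_i,1)$ tends to zero if and only if the injectivity radius of
$\overline h_i$ at $x_i$ does \cite{CGT}.

\section{Asymptotic geometry} \label{s3}

Until Subsection \ref{s3.4}, we fix a tame sequence $\{s_i\}$. Unless otherwise
indicated, distances and volumes in $X$ refer to $\widehat h_i$.

\subsection{Milne asymptotics}

We follow the proof of \cite[Proposition 3.1]{L21}, using the weak Harnack
inequality as a quantitative form of the strong maximum principle.

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\dvol_\infty(x)\ne0$, equation (\ref{mono}) gives
$\int_{t_0}^\infty w(t,x)\frac{dt}t<\infty$. Put $w_i=1-L_i$ and
$I=[1-\Lambda^{-1},1+\Lambda^{-1}]$, with $\Lambda$ from Proposition \ref{control}.
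Then
\begin{equation} \label{line}
\lim_{i\to\infty}\int_Iw_i(u,x)\,du=0.
\end{equation}

Take a flat chart for $\widehat h_i$ of radius $5\sigma=\Lambda^{-1}$, at any point.
For $u\in I$, the metric $h_i(u)$ is uniformly equivalent to $\delta$ in this chart.
By (\ref{weq}) and the weak Harnack inequality for nonnegative supersolutions
\cite[Theorem 8.18]{GT}, we have $\int_{B_{2\sigma}}w_i(u,\cdot)\le Cw_i(u,0)$. As
$w_i$ and $\nabla w_i$ are uniformly bounded, it follows that
$\sup_{B_\sigma}w_i(u,\cdot)\le Cw_i(u,0)^{1/4}$. Iterating this a bounded number of
times and using (\ref{line}), we obtain
\begin{equation} \label{spread}
\lim_{i\to\infty}\int_I\ \sup_{B(x,D)}w_i(u,\cdot)\,du=0
\end{equation}
for every $D<\infty$.

Let $\{x_i'\}$ stay at a bounded distance from $x$. Work in flat charts at $x_i'$,
and let $\zeta$ be a spatial cutoff function. Multiplying (\ref{weq}) by
$\zeta^2w_i$ and by $\zeta^2$, and using the bound on $K_i$, gives
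\[
\int\zeta^2|\nabla w_i|^2\le C\int w_i,\qquad
\int\zeta^2|K_i^0|^2\le C\int\left(w_i+\zeta|\nabla w_i|\right)
\]
for each $u\in I$. By (\ref{spread}) and (\ref{weq}), the uniformly bounded
quantities $1-L_i$, $\nabla L_i$, $K_i^0$ and $\triangle L_i$ all tend to zero in
$L^2(I\times B_{5\sigma})$.

Now pass to the harmonic charts of Lemma \ref{charts}. There $G_i$ and $T_i$ are
bounded in $W^{1,q}$, and the time functions are uniformly Lipschitz. Along a
subsequence they converge uniformly to $G$, $T$ and $u$. Put
$P=G-T^\flat\otimes T^\flat$. Then $K_i\to-u^{-1}P$ and $E_i\to0$ in $L^2$. Equation
(\ref{DT}) and Lemmas \ref{ricci} and \ref{strong} give
\[
du=T^\flat,\qquad\overline\nabla T^\flat=u^{-1}P,\qquad
\Ric_G=-2\dv\left(u^{-1}T\otimes P\right)=-4u^{-2}P,
\]
weakly in harmonic coordinates. Elliptic regularity for the third equation, used
alternately with the first two equations, shows that $G$, $T$ and $u$ are smooth.
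The first two equations say that $G=du^2+u^2h$ locally, where $h$ is the induced
metric on $\{u=1\}$. The Ricci tensor of this cone is $\Ric_h-2h$. The third
equation then gives $\Ric_h=-2h$.

Thus every local limit at $\{x_i'\}$ is smooth and has constant curvature $-1$. The
theorem follows from Lemma \ref{develop}.
\end{proof}

\begin{remark}
Proposition \ref{apriori} is local. If $t^2R$ and $L^{-1}$ are only assumed to be
bounded on $[s_i/2,2s_i]\times B_{h(s_i)}(x,\delta s_i)$ for some $\delta>0$, then
the same proof gives the conclusion of Theorem \ref{thmA} for some $D>0$. Nothing
is then required of the rest of the spacetime.
\end{remark}

Given $D$, let $Z_i(D)$ be the set of $x\in X$ for which there is no immersion
$\Phi$ of the closed ball $\overline{B(o,D)}\subset\HH^3$ with $\Phi(o)=x$ and
$e^{-1/D}h_{\HH^3}<\Phi^*\widehat h_i<e^{1/D}h_{\HH^3}$. It is a closed set.

\begin{lemma} \label{bad}
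For each $D$, we have $\lim_{i\to\infty}\vol(Z_i(D))=0$.
\end{lemma}
\begin{proof}
Since $\dvol_{\widehat h_i}\ge\dvol_\infty$,
\[
\vol(Z_i(D))\le\int_{Z_i(D)}\dvol_\infty+\left(\vol(X,\widehat h_i)-\V\right).
\]
By Theorem \ref{thmA}, a point with $\dvol_\infty(x)\ne0$ lies in $Z_i(D)$ for only
finitely many $i$. Dominated convergence gives the lemma.
\end{proof}

We recall the description of limits by local deck transformations, as in
\cite{Fu}. Suppose that $x_i\notin Z_i(D_i)$, where $D_i\to\infty$. Let $\Phi_i$ be
the corresponding immersions. For each $z\in\Phi_i^{-1}(x_i)\cap B(o,D_i/10)$, path
lifting gives a unique map $\gamma:B(o,D_i/2)\to B(o,D_i)$ with $\gamma(o)=z$ and
$\Phi_i\circ\gamma=\Phi_i$. Let $\Gamma_i$ be the set of these maps. They distort
lengths by factors that tend to one. Any two points of $B(o,D_i/30)$ with the same
image are related by a unique element of $\Gamma_i$. Elements that move $o$ a
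bounded amount can be composed and inverted on bounded sets.

After passing to a subsequence, $\Gamma_i$ converges to a closed subgroup
$\Gamma\subset\Isom(\HH^3)$. That is, each element of $\Gamma$ is a locally uniform
limit of elements $\gamma_i\in\Gamma_i$, and any sequence $\gamma_i\in\Gamma_i$ with
$\gamma_i(o)$ bounded subconverges to an element of $\Gamma$. The spaces
$(X,\widehat h_i,x_i)$ converge to $\HH^3/\Gamma$ in the pointed Gromov--Hausdorff
topology.

\subsection{Collapsed regions}

Put $\Omega_i(v)=\{x\in X:v_i(x,1)<v\}$. This set could have a very large diameter,
so it is not evident that its volume is small.

\begin{proposition} \label{thin}
We have $\lim_{v\to0}\limsup_{i\to\infty}\vol(\Omega_i(v))=0$.
\end{proposition}

There is nothing to prove if $\V=0$, so in this subsection we assume that $\V>0$.
The idea is that a ball of large radius $\ell$ in a collapsed hyperbolic region is
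covered by about $e^\ell$ unit balls, while volumes grow like $e^{2\ell}$. These two
facts cannot both hold at typical points of a space of finite volume.

\begin{lemma} \label{shadow}
There is a universal constant $c_0>0$ with the following property. Let
$\Gamma\subset\Isom(\HH^3)$ be a closed subgroup that is neither discrete nor
transitive. Given $z\in\HH^3$ and $\ell\ge10$, there is a compact set
$S\subset\overline{B(z,\ell-1)}$ with $\vol(S)\ge c_0e^{2\ell}$, so that any
$\gamma\in\Gamma$ with $\gamma S\cap S\neq\emptyset$ has $d(z,\gamma z)\le4$.
\end{lemma}
\begin{proof}
The Lie algebra of $\Gamma$ is a nonzero proper real subalgebra of
$\mathfrak{sl}(2,{\mathbb C})$. It is either conjugate to $\mathfrak{su}(2)$ or
$\mathfrak{sl}(2,\R)$, or it is solvable. In the solvable case its elements have one
or two common zeros on the sphere at infinity. As $\Gamma$ normalizes its Lie
algebra, it either fixes a point at infinity or preserves a totally geodesic
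subspace $\Pi$ of dimension $0$, $1$ or $2$.

In the first case, use the upper half space model with the fixed point at $\infty$
and with $z=(0,1)\in\R^2\times\R^+$. Put
$S=\overline{B_1}\times[e^{3-\ell},2e^{3-\ell}]$. Its volume is a fixed multiple of
$e^{2\ell}$. If $\gamma S$ meets $S$ then $\gamma$ acts on $\R^2$ as a similarity, with
ratio in $[\frac12,2]$, that moves the origin by at most $3$. Hence
$d(z,\gamma z)\le3+\log2$.

In the second case, let $C$ be the closed neighborhood of $\Pi$ of radius
$d(z,\Pi)+1$. It is convex and $\Gamma$-invariant. The area of
$\partial C\cap\overline{B(z,2)}$ has a universal positive lower bound. Let $S$ be the
union of the outward normal segments of length $\ell-3$ that start in this set. By
convexity, the normal flow for time $\tau$ expands area by a factor of at least
$\cosh^2\tau$. This gives the volume bound. The nearest point projection to $C$ is
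$\Gamma$-equivariant and maps $S$ into $\overline{B(z,2)}$. This gives the last claim.
\end{proof}

For $\ell\ge10$, put
\[
\Theta_i(x)=\int_{B(x,\ell)}\frac{\dvol(x')}{v_i(x',\ell)}.
\]

\begin{lemma} \label{theta}
There are $\ell,D<\infty$ and $v_0>0$ so that $\Theta_i\le\frac12$ on
$\Omega_i(v_0)-Z_i(D)$ for all $i$.
\end{lemma}
\begin{proof}
The number $\ell$ is universal and will be chosen at the end. If there are no
suitable $D$ and $v_0$ then along a subsequence there are points
$x_i\notin Z_i(D_i)$ with $D_i\to\infty$, $v_i(x_i,1)\to0$ and
$\Theta_i(x_i)>\frac12$. Form the limit $\HH^3/\Gamma$. It is bi-Lipschitz to a pointed
limit of the metrics $\overline h_i$, which collapse with bounded curvature. So it
has dimension at most two, and $\Gamma$ is not discrete. If $\Gamma$ were transitive
then the diameter of $(X,\widehat h_i)$ would tend to zero. This would give
$\V\le v_i(x_i,1)$ for large $i$, which is impossible. Thus Lemma \ref{shadow}
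applies.

We claim that there is a universal $c_1>0$ so that for large $i$,
\begin{equation} \label{growth}
v_i(x',\ell)\ge c_1e^{2\ell}\,v_i(x',1)\quad\text{for all }x'\in B(x_i,\ell).
\end{equation}
It suffices to check this along sequences $x_i'=\Phi_i(z_i)$ with $z_i\to z$. Take
$S$ from Lemma \ref{shadow}. Let $n_i$ be the number of $\gamma\in\Gamma_i$ with
$d(z,\gamma z)\le5$. For large $i$, this count includes every $\gamma\in\Gamma_i$ for
which $\gamma S$ meets $S$. Hence $\Phi_i$ is at most $n_i$-to-one on $S$. As it maps
$S$ into $B(x_i',\ell)$, we get $v_i(x_i',\ell)\ge\vol(S)/(2n_i)$. On the other hand,
each point of $B(x_i',1)$ has a preimage in $B(z,2)$, and so has at least $n_i$
preimages in $B(z,8)$. Thus $v_i(x_i',1)\le2\vol(B(z,8))/n_i$. This proves
(\ref{growth}).

The quotient $\HH^3/\Gamma$ is an Alexandrov space with curvature bounded below by
$-1$ and dimension at most two. By relative volume comparison in such a space
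\cite{BGP}, a $\frac14$-separated subset of a ball of radius $\ell+1$ has at most
$c_2e^\ell$ elements, where $c_2$ is universal. Hence for large $i$, the ball
$B(x_i,\ell)$ is covered by at most $c_2e^\ell$ balls of radius $\frac12$. Each of
these lies in the unit ball around any of its points, so the integral of
$1/v_i(\cdot,1)$ over it is at most one. With (\ref{growth}), this gives
$\Theta_i(x_i)\le c_1^{-1}c_2e^{-\ell}$. Choosing $\ell$ so that the right-hand side is
at most $\frac12$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Take $\ell$, $D$ and $v_0$ from Lemma \ref{theta}. By (\ref{doubling}), there is some
$C_1>1$ so that $v_i(x,\ell)\le C_1v_i(x',1)$ whenever $d(x,x')<\ell$. In particular,
$\Theta_i\le C_1$, and the $\ell$-neighborhood of $\Omega_i(v)$ lies in
$\Omega_i(C_1v)$. If $C_1v\le v_0$ then Fubini's theorem gives
\begin{align*}
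\vol(\Omega_i(v))&=\int_{\Omega_i(v)}\int_{B(x',\ell)}
\frac{\dvol(x)\,\dvol(x')}{v_i(x',\ell)}
\le\int_{\Omega_i(C_1v)}\Theta_i\,\dvol\\
&\le\tfrac12\vol(\Omega_i(C_1v))+C_1\vol(Z_i(D)).
\end{align*}
By iteration,
$\vol(\Omega_i(C_1^{-k}v_0))\le2^{-k}\vol(X,\widehat h_i)+2C_1\vol(Z_i(D))$. The
proposition follows from Lemma \ref{bad}.
\end{proof}

\subsection{Hyperbolic regions}

\begin{lemma} \label{thick}
If $v_i(x_i,1)$ is bounded away from zero then a subsequence of
$\{(X,\widehat h_i,x_i)\}$ converges in the pointed $C^\alpha$-topology to a connected
hyperbolic manifold.
\end{lemma}
\begin{proof}
By Lemma \ref{bad}, there are numbers $D_i\to\infty$ with $\vol(Z_i(D_i))\to0$. After
moving $x_i$ a distance less than one, we can assume that $x_i\notin Z_i(D_i)$. Form
the limit $\HH^3/\Gamma$.

By (\ref{doubling}), the injectivity radius of $\overline h_i$ is bounded below on each
ball of fixed radius around $x_i$. So a sufficiently short loop in such a ball
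contracts through short loops, and its lifts under $\Phi_i$ or a slice chart are
closed. It follows that $\Gamma$ acts freely and discretely. It also follows that the
slice charts are injective on balls whose radii depend only on the distance to
$x_i$. The metrics are bounded in $C^\beta$ in these charts, for $\beta>\alpha$. The
compactness theorem for manifolds with uniform $C^\beta$ charts
\cite[Chapter 11]{Pe} gives a subsequence that converges in the pointed
$C^\alpha$-topology. The limit is isometric to $\HH^3/\Gamma$. It is orientable, and its
volume is at most $\V$.
\end{proof}

\begin{lemma} \label{graph}
Let $Y$ be a hyperbolic manifold with $\vol(Y)=\V$. If $\epsilon_i\to0$ and the
embeddings $\phi_i:Y_{\epsilon_i}\to X$ satisfy condition (1) of Definition
\ref{defgeo}, then $\{\widehat h_i\}$ is geometrized by $Y$.
\end{lemma}
\begin{proof}
Condition (4) is in Proposition \ref{control}. Condition (2) holds because
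$\vol(X,\widehat h_i)\to\vol(Y)$. For condition (3) we argue as in \cite{A01}. Fix a
small $\epsilon>0$. For large $i$, a unit ball whose center is outside of
$\phi_i(Y_\epsilon)$ misses $\phi_i(Y_{100\epsilon})$, so it has small volume. Hence by
choosing $\epsilon$ small, we can make the injectivity radius of $\overline h_i$ as
small as we like on $X-\phi_i(Y_\epsilon)$. By the theorem of Cheeger and Gromov
\cite{CG}, a neighborhood of this set has an $F$-structure of positive rank whose
orbits have small diameter. A compact orientable $3$-manifold with such a structure
is a graph manifold; see \cite{Ro}. This finishes the proof if $Y$ has no cusps.

Otherwise, take $\epsilon'$ much smaller than $\epsilon$. Choose a compact saturated
submanifold that contains $X-\phi_i(Y_{\epsilon'})$ and misses $\phi_i(Y_\epsilon)$. Its
boundary is a union of tori, which separates the two ends of each component
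$T^2\times I$ of $\phi_i(Y_{\epsilon'}-Y_\epsilon)$. In each component, one of these tori
is homologically nontrivial. It is then incompressible in $T^2\times I$, and so is
isotopic to a cross section. Cut $X$ along the chosen tori. The part that misses
$\phi_i(Y_\epsilon)$ is saturated, so it is a graph manifold. It is diffeomorphic to the
closure of $X-\phi_i(Y_{\epsilon_i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Passing to subsequences, successively choose sequences
$\{x_i^1\},\{x_i^2\},\ldots$ so that each $v_i(x_i^j,1)$ is bounded away from zero, and
$d(x_i^j,x_i^k)\to\infty$ when $j\ne k$. By Lemma \ref{thick}, we can assume that there
are pointed hyperbolic limits $Y^1,Y^2,\ldots$. The sum of their volumes is at most
$\V$. The Margulis lemma gives a positive lower bound on each volume, so the process
stops. Let $Y$ be the disjoint union of the limits.

Because no further sequence can be chosen, for each $v>0$ there is some $D<\infty$ so
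that $X-\Omega_i(v)\subset\bigcup_jB(x_i^j,D)$ for large $i$. Therefore
\[
\vol(Y)\le\V\le\vol(Y)+\limsup_{i\to\infty}\vol(\Omega_i(v)).
\]
Proposition \ref{thin} gives $\vol(Y)=\V$. For fixed $\epsilon$ and large $i$, the
pointed convergence provides disjoint embeddings of the manifolds $Y^j_\epsilon$.
Letting $\epsilon_i$ tend to zero slowly, we obtain condition (1) of Definition
\ref{defgeo}. The theorem follows from Lemma \ref{graph}.
\end{proof}

\subsection{Independence of the sequence} \label{s3.4}

\begin{proof}[Proof of Theorem \ref{thmC}]
Every sequence that tends to infinity is now tame. Let ${\mathcal Y}$ be the set of
isometry classes of the manifolds $Y$ that arise in Theorem \ref{thmB}. They all have
volume $\V$, so they have a bounded number of components. By the J{\o}rgensen--Thurston
theorem, the volumes of connected hyperbolic manifolds form a well ordered set, and
each volume is attained finitely many times \cite[Chapter E]{BP}. An infinite sequence
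of $k$-tuples from a well ordered set has a subsequence that is nondecreasing in each
entry. If the sum of the entries is fixed then this subsequence is constant. Hence
${\mathcal Y}$ is finite.

For $Y\in{\mathcal Y}$ and small $\epsilon$, let $U(Y,\epsilon)$ be the set of times $t$
for which there is an embedding $\phi:Y_\epsilon\to X$ with
$\|t^{-2}\phi^*h(t)-h_Y\|_{C^\alpha}<\epsilon$. It is open and unbounded. By Theorem
\ref{thmB}, the union $\bigcup_{Y\in{\mathcal Y}}U(Y,\epsilon)$ contains a half line.

Suppose that $s_i\in U(Y,\epsilon_i)\cap U(Y',\epsilon_i)$, where $s_i\to\infty$ and
$\epsilon_i\to0$. Let $\phi_i$ and $\phi_i'$ be the embeddings. Given a compact set
$C\subset Y$, the unit balls around points of $\phi_i(C)$ have volumes bounded below.
As in the proof of Lemma \ref{graph}, it follows that
$\phi_i(C)\subset\phi_i'(Y'_\epsilon)$ for some fixed $\epsilon$ and all large $i$. The
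same is true with $Y$ and $Y'$ interchanged. So a subsequence of
$(\phi_i')^{-1}\circ\phi_i$ converges to an isometry from $Y$ to $Y'$.

Consequently, for some $\epsilon$ there is a half line on which the sets
$U(Y,\epsilon)$ are disjoint and form an open cover. As a half line is connected,
${\mathcal Y}$ has a single element $Y$. Then $U(Y,\epsilon)$ contains a half line for
every small $\epsilon$. This gives condition (1) of Definition \ref{defgeo} as
$t\to\infty$. The other conditions follow by applying Lemma \ref{graph} to arbitrary
sequences. Uniqueness follows from the preceding paragraph.
\end{proof}

\section{Examples} \label{s4}

\begin{example}
For a Milne spacetime, $t^2R=-6$ and $Y=X$. More generally, any type-III flow
satisfies the hypothesis of Theorem \ref{thmC}. Even for these flows, the theorem gives
the volume identity and the convergence along all times without the additional
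regularity of the curvature that is assumed in \cite{R09,R10}.
\end{example}

\begin{example}
Suppose that $K\le C|H|h$ for some $C\ge0$, meaning that no direction contracts faster
than a fixed multiple of the Hubble rate. As the trace of $K$ is $H$, its eigenvalues
are bounded below by $-(1+2C)|H|$. By (\ref{lapse}), Theorem \ref{thmC} applies. In
particular, taking $C=0$, it applies to every expanding CMC Einstein flow for which the
metric $h(t)$ is nondecreasing in $t$.
\end{example}

\begin{example}
A locally homogeneous vacuum spacetime of Bianchi type VIII, on a circle bundle over a
higher genus surface, has $R<0$. So it satisfies the hypothesis of Theorem \ref{thmC}.
In this case $Y$ is empty. For generic initial data the curvature fails to be
$O(t^{-2})$ \cite{Ri}. Hence our hypothesis is strictly weaker than the type-III
condition.
\end{example}

\begin{example}
The assumptions of Proposition \ref{apriori} do not imply a curvature bound. Consider
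the plane wave
\[
g=-dt^2+dz^2+F^2\left(e^{2\beta}dx^2+e^{-2\beta}dy^2\right),
\]
where $F$ and $\beta$ are functions of $s=t-z$. It is Ricci-flat when
$F''+(\beta')^2F=0$. Take $\beta(s)=\frac{1}{10\lambda}\sin(\lambda s)$, with $F(0)=1$ and
$F'(0)=0$. Then $L=1$, and $K$ is bounded on $\{|s|\le3\}$ uniformly in $\lambda\ge1$.
The supremum of the curvature there is of order $\lambda$.
\end{example}

\end{document}
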